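\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,geometry,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open question}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}\textbf{.}}

\begin{document}

\title{Simple curves in the frontier of Poissonian coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from a red and a blue seed, let uniform points fall one by one in the unit square, each copying the color of the nearest earlier point. The two limiting colored sets meet along a fractal frontier. We prove that almost surely the boundary of every monochromatic region consists of pairwise disjoint Jordan curves and points, and that two regions of the same color never touch. In particular the frontier has no double point, as predicted by Basdevant, Blanc, Curien and Singh. Whether every non-trivial component of the frontier reduces to one of these curves is left open.
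\end{abstract}

\maketitle

\section{Introduction and main results}

Plant a red seed $R_0$ and a blue seed $B_0\ne R_0$ in $Q=[0,1]^2$, and let independent uniform points fall in $Q$ one after the other. Each of them takes the color of its \emph{parent}, the nearest among the seeds and the earlier points. Write $\cR$ and $\cB$ for the closures of the sets of red and of blue points. These two sets cover $Q$, and $\cF=\cR\cap\cB$ is the \emph{frontier}. A \emph{region} is a connected component of $Q\setminus\cF$. It is either red, meaning disjoint from $\cB$, or blue.

The model appears in Penrose and Wade \cite{PW} and was studied by Preater \cite{Pr} and by Aldous \cite{Al}, who left the topology of the limiting partition as an open problem. Preater showed that $\cF$ has zero area. Basdevant, Blanc, Curien and Singh \cite{BBCS} proved that $1<\dim_H\cF<2$. They asked whether the frontier is made of curves and whether these are simple \cite[Open questions 1.2 and 1.3]{BBCS}. On the basis of simulations they predicted that it has no \emph{double point}. By this we mean a point $z$ from which start four arcs, otherwise disjoint, that lie (apart from $z$) alternately in red and in blue regions. A version of the model on trees is treated in \cite{BS}. Our main result confirms the prediction and describes the boundaries of all regions.

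\begin{theorem}[The regions are bounded by simple curves]\label{thm:main}
Almost surely:
\begin{enumerate}[label=(\roman*)]
\item for every $\ell>0$, only finitely many regions have diameter greater than $\ell$;
\item distinct regions of the same color have disjoint closures;
\item for every region $A$, the domain $A\cap(0,1)^2$ is uniformly locally connected, its outer boundary is a Jordan curve, and each component of its boundary is a Jordan curve or a point;
\item the frontier has no double point.
\end{enumerate}
\end{theorem}

Each seed belongs to a region \cite[Remark 2.2]{BBCS}. So if the seeds are in the open square, they are separated by a Jordan curve contained in $\cF\cup\partial Q$. Every arc of $\cF$ has dimension greater than $1$, by \cite[Theorem 3.2 and Proposition 3.5]{BBCS}.

We deduce Theorem \ref{thm:main} from a local statement about the union $\cO=Q\setminus\cB$ of the red regions. A \emph{dyadic square} is the interior, relative to $Q$, of a square of $Q$ with dyadic corners.

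\begin{theorem}[No contact]\label{thm:local}
Almost surely, for every dyadic square $U$:
\begin{enumerate}[label=(\alph*)]
\item for every $\ell>0$, only finitely many components of $\cO\cap U$ have diameter greater than $\ell$;
\item no point of $U$ lies in the closures of two distinct components of $\cO\cap U$.
\end{enumerate}
\end{theorem}

The obstacle, pointed out in \cite{BBCS}, is that no correlation inequality is known for the model. We also have no estimate on its arm exponents. We use instead the fact that inserting red points can only enlarge $\cO$. This lets us find in the rain a family of independent monotone \emph{switches}, each of which paints a small red loop (Section \ref{sec:tools}). The proof then has three steps.

\begin{itemize}
\item \textsc{Large components are thick}\textbf{.} Turn the switches on in random order. A long thin component is much more likely to run into a new loop, which makes it thick, than to graze one, which may lengthen it. This gives (a) (Section \ref{sec:thick}).
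\item \textsc{No isolated contact}\textbf{.} By Harris's inequality for the switches, a unique contact point would have a nearly predictable position. But a switch at that position destroys the contact with probability bounded below (Section \ref{sec:isolated}).
\item \textsc{No contact}\textbf{.} Let $\delta$ be the probability that two given points are connected, but only through a very narrow neck. Near any contact point we can splice in a small copy of such a connection. If there were infinitely many contact points, we would get $\delta\ge2\delta>0$ (Section \ref{sec:contact}).
\end{itemize}

\medskip
\textbf{Related work.}
The closest results concern the Brownian loop soup, whose outermost clusters have disjoint simple outer boundaries \cite{SW}. That proof uses the BK inequality and conformal restriction, and neither is available here. For fractal percolation, the analogue of (ii) was posed in \cite[Problem 8.2]{LZ}. Lemma \ref{lem:range} is a variant of the first-passage arguments of \cite{Pr,BBCS}, and our local modifications are finite energy arguments in the sense of \cite{NS}. Inequality \eqref{eq:harris} is a weak form of an inequality of Gladkov \cite{Gl}; see also \cite{Ka}. The last step was suggested by the stability of extremal fixed points in the recursions for random Cantor sets \cite{DM}.

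\medskip
\textbf{What remains open.}
Theorem \ref{thm:main} describes the frontier as it is seen from the regions. It does not exclude that the boundary curves of a red and of a blue region meet without coinciding, nor that a component of $\cF$ contains a carpet-like set. So we answer the question of \cite{BBCS} on double points, but not the following stronger form of it.

\begin{open}
Is every non-trivial connected component of $\cF$ a simple curve?
\end{open}

We do not treat the ``segment'' variant of \cite{BBCS}, for which our proof of monotonicity fails.

\section{Local modifications of the rain}\label{sec:tools}

Let the points fall according to a Poisson process of unit intensity on $Q\times(0,\infty)$, the \emph{rain}. Multiplying lengths by $1/\eps$ and times by $\eps^2$ preserves the intensity, and we call this working \emph{in units of $\eps$}. The \emph{particles} are the seeds and the points of the rain. In Sections \ref{sec:tools} and \ref{sec:thick}, any finite colored set may serve as the set of seeds.

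The \emph{clearance} of a point is its distance to $\cB$. Distances are Euclidean, $D(x,r)$ is an open disc, and $\|\cdot\|$ is the sup norm. Neighborhoods, loops and annuli are always intersected with $Q$. The letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{lem:mono}
Insert finitely many points in the rain. If they all receive the color red, then $\cO$ can only increase.
\end{lemma}

\begin{proof}
By induction on the arrivals, the modified process has at all times a larger set of red particles and a smaller set of blue ones. Indeed, a point that was closer to red than to blue remains so.
\end{proof}

\subsection{Range of influence}

Say that the rain is \emph{$K$-regular in $W$ after time $T\ge1$} if, for every $t\ge T$:
\begin{enumerate}[label=(R\arabic*)]
\item every disc of radius $Kt^{-2/5}$ contained in $W$ receives a point before time $t$;
\item for every disc of radius $t^{-1/3}$, at most $K$ points fall in its intersection with $W$ during $[t,t+t^{5/8}]$.
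\end{enumerate}
\emph{Regular} means $100$-regular. A \emph{chain after $T$} is a polygonal line $x_0x_1\cdots x_n$, where $x_1,\dots,x_n$ fall after $T$ in this order, and no point falls before $x_i$ in $D(x_i,|x_i-x_{i-1}|)$. Lines of ancestors are chains. We will also apply these definitions to subsets of the rain.

\begin{lemma}\label{lem:range}
\begin{enumerate}[label=(\roman*)]
\item If $W$ is covered by $n$ unit squares, the rain fails to be regular in $W$ after $T$ with probability at most $Cn/T$. This remains true if the points fallen before $T/2$ are discarded.
\item Let $T\ge T_0(K,w)$ be large enough. If the rain is $K$-regular after $T$ in the $3w$-neighborhood of $W$, then every chain after $T$ that meets $W$ has diameter at most $w$.
\item Given $K,w$ and upper bounds on $T$ and on the diameter of $W$, there is $\eta>0$ with the following property. Suppose that the rain is $K$-regular after $T$ in the $3w$-neighborhood of $W$, and that the particles present there at time $T$ have a single color and are $\eta$-dense in it. Then all particles of $W$ have that color.
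\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition (R1) holds throughout $[t,2t]$ if each of $Cnt^{4/5}$ squares of side $t^{-2/5}$ receives a point during $[t/2,t)$. Condition (R2) holds throughout $[t,2t]$ if none of $Cnt^{25/24}$ space-time boxes of volume $Ct^{-1/24}$ contains more than $100$ points. Each of these fails with probability at most $Cn/t$. Sum over $t=2^jT$.

(ii) Consider a step $[x_{i-1},x_i]$ passing within $2w$ of $W$, where $x_i$ falls at time $t$. Put $\rho=3Kt^{-2/5}$. For every point $y$ of the step with $|y-x_{i-1}|\ge\rho$, the disc $D(y,\rho)$ is empty before time $t$, and its intersection with $Q$ contains a disc of radius $\rho/3$. By (R1), the step therefore has length at most $\rho$.

Now let $t_0=T$ and $t_{j+1}=t_j+t_j^{5/8}$. While the chain stays within $2w$ of $W$, it has at most $K$ vertices falling during $[t_j,t_{j+1})$. Otherwise $K+1$ of them would lie in a disc of radius $3K^2t_j^{-2/5}\le t_j^{-1/3}$, against (R2). Its length is thus at most $3K^2\sum_jt_j^{-2/5}\le CK^2T^{-1/40}\le w$, and it never leaves that neighborhood.

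(iii) Follow the ancestors of a particle of $W$. Back to time $T_1=\max(T,T_0(K,w))$ they move by at most $w$. By (R2), the number of points falling in the neighborhood during $[T,T_1]$ is bounded by a constant $n$, and each is within $\eta$ of its parent. Take $\eta=w/(n+1)$.
\end{proof}

When comparing two colorings, call a particle \emph{common} if it occurs in both and \emph{private} otherwise. A common particle is \emph{changed} if its two colors differ.

\begin{lemma}\label{lem:compare}
Suppose that no particle present at time $T$ is changed, and let $x$ be changed. Then $x$ ends a chain after $T$, for the common rain, which starts at a private particle and goes through changed ones. The starting point can be taken either to belong to the first coloring, or to belong to the second and have there the same color as $x$.
\end{lemma}

\begin{proof}
Follow the ancestors of $x$ in the second coloring, and stop when the current particle has a private parent in one of the colorings. Until then the parent is the same in both, so it is changed and fell after $T$.
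\end{proof}

\subsection{Scripts and switches}

A \emph{script} is a finite sequence of small discs. The rain \emph{follows} it in a space-time cell $S\times I$ if the cell contains exactly one point per disc, in the given order. This has positive probability.

\begin{lemma}\label{lem:script}
Let $S$ be a connected open set containing a red particle, and let $Z\subset S$ be a finite set free of particles. There is a finite sequence in $S$, including $Z$, each point of which is strictly closer to a red particle of $S$ or to an earlier point of the sequence than to the blue particles and to the complement of $S$. The same holds with the colors exchanged.
\end{lemma}

\begin{proof}
Join the red particle to each point of $Z$ by a path in $S$ avoiding the blue particles, and walk along these paths with small enough steps.
\end{proof}

The inequalities are strict, so small discs around the points of the sequence form a script that produces only red points.

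Fix a \emph{window} $[T,T+\tau]$ with $\tau\le1$, cut into equal intervals, and two constants $\kappa,c\in(0,1)$. Suppose we are given finitely many disjoint cells $S_y\times I_y$, where $S_y$ is connected and open and $I_y$ is one of the intervals. Each $S_y$ comes with an uncountable family of disjoint compact subsets, its \emph{loops}. Let $\eta$ be given by Lemma \ref{lem:range}(iii) for $K=100$ and $w=\kappa$. Given the state at time $T$, a configuration in the cell is a \emph{painting} of $y$ if:
\begin{itemize}
\item each of its points is strictly closer to a red particle present in $S_y$ at time $T$, or to an earlier point of the configuration, than to the blue particles present at time $T$ and to $Q\setminus S_y$;
\item the $4\kappa$-neighborhood of some loop lies in $S_y$, contains no blue particle at time $T$, and the configuration is $\eta$-dense in it.
\end{itemize}
If possible, select measurably a set $V_y$ of paintings whose probability is $c/(1-c)$ times that of the empty configuration. Otherwise put $V_y=\emptyset$. Going through the cells in chronological order, reset $V_y$ to $\emptyset$ if a point that is not part of a selected painting has fallen in $S_y$ between time $T$ and the start of $I_y$.

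The \emph{base} is the rain deprived of its selected paintings. We say that $y$ carries a \emph{switch} if $V_y\neq\emptyset$ and its cell contains no point of the base. The switch is \emph{on} if the cell contains a painting, and \emph{off} if it is empty. To each switch that is off we attach an independent sample from $V_y$, to be used if it is turned on. Let $\cG$ be the $\sigma$-algebra generated by the base and by the painting, actual or attached, of each switch. A switch is \emph{sound} if no point of the base falls in $S_y$ during the window and the base is regular in $S_y$ after $T$.

\begin{lemma}[Key lemma]\label{lem:switch}
\begin{enumerate}[label=(\roman*)]
\item Given $\cG$, the switches are independent and each is on with probability $c$. The set $\cO$ is a non-decreasing function of the switches.
\item When a sound switch is on, all points of one of its loops have clearance at least $\kappa$.
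\item Call $y$ \emph{cheap} if no point falls in $S_y$ during the window and if, for every coloring that uses red of the points fallen in $S_y$ before $T$, a set $V_y$ can be selected. Suppose that the sets $S_y$ and their loops have finitely many shapes. Given $T$ and $\delta>0$, one can choose $\kappa$, then $\tau$, then $c$, so that each $y$ is cheap with probability at least $1-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V_y$ is determined by the base before $I_y$. Given the past, and given that the content of the cell is empty or in $V_y$, it lies in $V_y$ with probability $c$. Which case occurs has no effect on the later sets $V_{y'}$, and this gives the independence. By induction, when a selected painting falls, $S_y$ contains only particles from time $T$ and earlier red paintings. So it is red whatever the other switches are, and Lemma \ref{lem:mono} gives the monotonicity.

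Part (ii) is Lemma \ref{lem:range}(iii) at time $T+\tau$. For (iii), some loop avoids the finitely many particles, so it is suitable if $\kappa$ is small. The window is likely to be empty if $\tau$ is small. By Lemma \ref{lem:script}, paintings then have positive probability for each of the finitely many colorings, and we take $c$ small.
\end{proof}

\subsection{Good scales}

Let $\eps_k=128^{-k}$. The \emph{sites of level $k$} are the points $x\in\eps_k\ZZ^2\cap Q$. The \emph{box} of such a site is $\{\|y-x\|\le10\eps_k\}$ and its \emph{annulus} is $\cA_{k,x}=\{\eps_k<\|y-x\|<10\eps_k\}$. Write $x_k(z)$ for the site of level $k$ nearest to $z$, ties being broken by a fixed rule.

\begin{lemma}\label{lem:scales}
There is $\delta_0>0$ with the following property. Suppose that each site is declared good or bad according to the rain in its annulus, and is bad with probability at most $\delta_0$. Then almost surely, for all large $n$ and all $z\in Q$, at least half of the sites $x_1(z),\dots,x_n(z)$ are good.
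\end{lemma}

\begin{proof}
There are at most $C^n$ sequences $(x_1(z),\dots,x_n(z))$, and the annuli of each sequence are disjoint. The probability of failure for a given $n$ is thus at most $(2C\sqrt{\delta_0})^n$.
\end{proof}

\section{Large components are thick}\label{sec:thick}

Throughout this section, $U$ is the interior in $Q$ of a finite union of closed squares with dyadic corners. The next result contains Theorem \ref{thm:local}(a).

\begin{proposition}\label{prop:finite}
For any seeds, almost surely, for every $\ell>0$ only finitely many components of $\cO\cap U$ have diameter greater than $\ell$.
\end{proposition}

Below, $h$ and $\eps$ are negative powers of $2$. An \emph{$h$-cluster} is a connected component of the graph formed by the vertices and edges of $h\ZZ^2$ contained in $\cO\cap U$. Its \emph{thickness} is the largest clearance of its vertices. For a constant $\kappa$ chosen later, let $p_h(\eps)$ be the supremum, over all sets of at most $\eps^{-1/4}$ seeds, of the probability that some $h$-cluster has diameter at least $\eps^{1/4}$ and thickness at most $\kappa\eps/2$. By convention, $p_h(\eps)=0$ if $h>\kappa\eps/100$.

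\begin{lemma}\label{lem:recursion}
There are $\kappa$ and $C$ such that $p_h(\eps)\le C\eps+C\eps^{-2}p_h(\eps^{24})$ for all small $\eps$ and all $h$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
For fixed $h$, the function $p_h$ eventually vanishes along the sequence $\eps,\eps^{24},\eps^{24^2},\dots$. A backward induction gives $p_h(\eps)\le\sqrt\eps$ for all small $\eps$, uniformly in $h$.

Suppose that a component of $\cO\cap U$ has diameter greater than $\eps^{1/4}$ and no point of clearance greater than $\kappa\eps/2$. For all small $h$, it contains an $h$-cluster as in the definition of $p_h(\eps)$. By Fatou's lemma this has probability at most $\sqrt\eps$. On the other hand, a component with a point of clearance greater than $\kappa\eps/2$ contains the center of a square of a fixed dyadic grid, so there are finitely many of those. Let $\eps\to0$.
\end{proof}

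\begin{proof}[Proof of Lemma \ref{lem:recursion}]
We may assume $h\le\kappa\eps/100$. Work in units of $\eps$, and put $R=\eps^{-1/2}$ and $T'=\eps^{-3}$. We must bound the probability that some cluster has diameter at least $\eps^{-3/4}$ and thickness at most $\kappa/2$.

\step{The switches}
Let $m$ be a large power of $2$, and let $T\ge T_0(100,1)$. For $y\in\ZZ^2\cap Q$, let $S_y=\{\|x-y\|<m\}$, with loops $\{\|x-y\|=\rho\}$ for $m-1<\rho<m$. Cut the window into $4m^2$ intervals, and assign $I_y$ according to the class of $y$ modulo $2m$, so that the cells are disjoint.

Call a switch \emph{usable} if no point of the base falls in $S_y$ during the window, and the base satisfies (R1) and (R2) in $\{\|x-y\|<m+3\}$ for $T\le t\le T'$. Let $\mathcal E$ be the event that the points fallen after $T'/2$ are regular in $Q$ after $T'$. Then $\mathcal E\in\cG$ and $\PP(\mathcal E^c)\le C\eps$. On $\mathcal E$, usable switches are sound. Moreover, by Lemmas \ref{lem:range}(ii) and \ref{lem:compare}, turning one on changes colors only within distance $1$ of $S_y$, since changed particles belong to the base.

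Give independent uniform labels in $[0,1]$ to the usable switches that are on. Let $\omega_u$ be the rain with those of label greater than $u$ turned off, so that $\omega_1$ is the actual rain. Condition on $\cG$ and on the other switches. Then, as $u$ increases, the usable switches turn on at independent and identically distributed times, possibly never.

\step{Good blocks}
Tile $Q$ by blocks of side $m/2$. A block is \emph{good} for $\omega_u$ if every $y$ in it is cheap and if, within sup distance $2m$ of the block, there is no seed, no point falls during the window, and (R1) and (R2) hold for $T\le t\le T'$. Call $u$ \emph{safe} if every connected family of $n\ge R/m$ blocks contains at least $n/2$ good ones. If $u=1$ is safe, so is every $u$.

The conditions on the rain $\omega_1$ have a range of dependence of a bounded number of blocks, independent of $m$. Given $m$, they hold with probability as close to $1$ as we wish for a suitable choice of $T,\kappa,\tau,c$. The seeds spoil at most $C\eps^{-1/4}$ blocks. Since there are at most $\eps^{-2}C^n$ connected families of $n$ blocks, we can choose the constants so that $u=1$ is safe with probability at least $1-C\eps$.

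\step{Hits and grazes}
Suppose that $\mathcal E$ holds and $u$ is safe. Let $X$ be a cluster of $\omega_u$ of diameter at least $R$, visiting $n\ge R/m$ blocks. A usable switch $y$ that is off is a \emph{hit} if its sup distance to $X$ is at most $m-1$. It is a \emph{graze} if this distance lies in $(m-1,m+2]$. Turning on any other usable switch leaves $X$ unchanged. If $y$ is a hit, then $X$ crosses all its loops, so turning it on raises the thickness of $X$ above $\kappa/2$.

Consider a good block containing a vertex of $X$. This vertex is a limit of red particles, so by Lemma \ref{lem:range}(ii) there is a red particle within distance $1$ of it at time $T$. Hence every $y$ in the block carries a usable switch, which is off and is a hit. There are thus at least $nm^2/8$ hits.

To count grazes, round the vertices of $X$ to the nearest points of $\ZZ^2$. Let $N(s)$ be the number of points of $\ZZ^2$ within sup distance $s$ of the resulting set. There are at most $N(m+2)-N(m-2)$ grazes. Each row of the set counted by $N(m-2)$ is a union of intervals of at least $2m-3$ points. Lengthening these by $4$ at both ends, and then doing the same with the columns, gives
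\[
N(m+2)\le\Big(1+\frac8{2m-3}\Big)^2N(m-2).
\]
As $N(m-2)\le9m^2n$, the ratio of grazes to hits is at most $C_1/m$ with $C_1$ absolute. We fix $m$ so that $C_1/m\le3^{-200}$.

Now fix a vertex $x$ and follow its cluster as $u$ increases, from the first moment when its diameter is at least $R$. The next hit or graze to turn on is uniform among those available. So each of the following events, intersected with $\mathcal E$ and with the safety of $u=1$, has probability at most $C\eps^{50}$:
\begin{enumerate}[label=(\alph*)]
\item the cluster changes at least $\log_3(\eps^{-1/4}/3)$ more times and its thickness stays at most $\kappa/2$;
\item the cluster has diameter at least $R$ already at $u=0$, and its thickness stays at most $\kappa/2$.
\end{enumerate}
For (b), note that none of at least $Rm/8$ hits may ever turn on.

\step{Following the largest piece}
When a switch turns on, each new cluster is made of old clusters that come within sup distance $m+2$ of it, and of edges in that zone. If the new cluster has diameter at least $R$, the largest of these pieces has at least a third of its diameter.

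Start from a cluster of $\omega_1$ of diameter at least $\eps^{-3/4}$ and thickness at most $\kappa/2$. Go backward in $u$, always keeping the largest piece, until $u=0$ or until the next piece has diameter less than $R$. We reach a cluster $X_0$ of some $\omega_u$, of diameter at least $R$, which either belongs to $\omega_0$ or has diameter at most $3R$. Every vertex of $X_0$ then satisfies (a) or (b).

\step{The union bound}
Return to the original units. If $h>\kappa\eps^{24}/100$, there are at most $C\eps^{-48}$ vertices in all, and we are done. Otherwise, there is a deterministic set of $C\eps^{-48}$ vertices that meets every cluster of thickness greater than $\kappa\eps^{24}/2$, namely the centers of the squares of a dyadic grid of mesh about $\kappa\eps^{24}/10$. It remains to bound the probability that some $\omega_u$ has a cluster of diameter at least $\eps^{1/2}$ and thickness at most $\kappa\eps^{24}/2$.

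The process $\omega_u$ takes at most $C\eps^{-2}$ successive values. Each of them is obtained by erasing early points according to a rule that depends only on the labels and on the rain up to time $2\eps^{-5}$. At that time there are at most $\eps^{-6}$ particles, except with probability $C\eps$, and the later rain is fresh. Viewing these particles as seeds, we get the bound $C\eps+C\eps^{-2}p_h(\eps^{24})$.
\end{proof}

\section{No isolated contact}\label{sec:isolated}

A \emph{contact point} of two distinct components $A,A'$ of $\cO\cap U$ is a point of $\overline A\cap\overline{A'}\cap U$.

\begin{proposition}\label{prop:isolated}
Almost surely, for every dyadic square $U$, the set of contact points of two distinct components of $\cO\cap U$ has no isolated point.
\end{proposition}

\begin{proof}
Fix $U$, a closed square $U'\subset U$ with dyadic corners, and rational points $a,b\in U\setminus U'$. Let $D$ be the event that $a$ and $b$ lie in distinct components $A,A'$ of $\cO\cap U$ having exactly one contact point $z$ in $U'$. It suffices to prove that $\PP(D)=0$.

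\step{The switches}
For a site $x$ of level $k$, in units of $\eps_k$, take $S_x=\{3<\|y-x\|<7\}$ with loops $\{\|y-x\|=\rho\}$ for $4<\rho<5$. These sets are connected, even near $\partial Q$. Let $I_x$ be the whole window. Call $x$ \emph{good} if it is cheap and the rain is regular in $\cA_{k,x}$ after $T$. Choose $T\ge T_0(100,1/2)$, then $\kappa,\tau,c$, so that Lemma \ref{lem:scales} applies.

Split the sites of level $k$ into $400$ classes modulo $20$. Within a class the cells are disjoint. Fix one class and construct its switches. By Lemma \ref{lem:range}(ii), for $x$ in this class:
\begin{equation}\label{eq:sound}
\begin{array}{c}
\text{if $x$ is good, $\cA_{k,x}$ contains no seed, and $\cO$ meets $\{\|y-x\|=5\}$,}\\
\text{then $x$ carries a sound switch.}
\end{array}
\end{equation}
For large $k$, on $D$, both $A$ and $A'$ cross the annulus of $x_k(z)$, which lies in $U$ and contains no seed. So if $x_k(z)$ is good and in the class, it carries a sound switch. Moreover, whenever $x_k(z)$ carries a sound switch, this switch is off, since a red loop would join $A$ to $A'$.

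\step{Harris's inequality}
Put $q=\PP(D^c\mid\cG)$, and $\mu(x)=\PP(D,\,x_k(z)=x\mid\cG)$ for every site $x$ of level $k$. For a set $I$ of sites, let $H_I$ be the event that $a,b\in\cO$ and that their components either coincide or have a contact point $z'\in U'$ with $x_k(z')\in I$. This event is increasing in the switches, it contains $D\cap\{x_k(z)\in I\}$, and $H_I\cap H_{I^c}\subset D^c$. Increasing events are positively correlated under a product measure \cite{Ha}, so $\mu(I)\mu(I^c)\le q$. Averaging over a uniformly random set $I$ gives
\begin{equation}\label{eq:harris}
\sum_x\mu(x)\big(1-q-\mu(x)\big)\le4q .
\end{equation}
Let $\Gamma$ be the set of sites carrying a sound switch. For $x\in\Gamma$ we have $\mu(x)\le1-c$. Hence $(c-q)\mu(\Gamma)\le4q$, and so $\mu(\Gamma)\le5q/c$. Since also $\mu(\Gamma)\le1-q$, we get $\mu(\Gamma)\le10\,q(1-q)/c$.

\step{Conclusion}
Let $\mathcal H_k\subset\cG$ be generated by the rain up to time $T\eps_k^{-2}$. Then
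\[
\EE[q(1-q)]=\EE\big[(\mathbf 1_D-\PP(D\mid\cG))^2\big]\le\EE\big[(\mathbf 1_D-\PP(D\mid\mathcal H_k))^2\big],
\]
which tends to $0$ by martingale convergence. Summing over the classes, $\PP(D,\ x_k(z)\text{ is good})\to0$. By Lemma \ref{lem:scales} and Fatou's lemma, the Ces\`aro means of these probabilities have lower limit at least $\PP(D)/2$. Thus $\PP(D)=0$.
\end{proof}

\section{No contact}\label{sec:contact}

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:access}
Almost surely, the following holds for all dyadic squares $U'\subset U$, every component $A$ of $\cO\cap U$, and every $z\in\overline A\cap U'$. All points of $A$ close enough to $z$ lie in components of $A\cap U'$ that have $z$ in their closure. Moreover, $z$ is the endpoint of an arc otherwise contained in $A\cap(0,1)^2$.
\end{lemma}

\begin{proof}
Unless $A\subset U'$, each component of $A\cap U'$ reaches the boundary of $U'$ in $Q$. By Proposition \ref{prop:finite}, finitely many of them come near $z$, and the first claim follows. Applying it to squares shrinking to $z$ gives nested connected open sets shrinking to $z$, through which we draw the arc.
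\end{proof}

The next lemma says that a colored picture can be reproduced exactly inside a disc, starting from any supply of the two colors.

\begin{lemma}\label{lem:copy}
Let $\DD\subset Q$ be a closed disc containing no seed, and let $x_1,\dots,x_N$ be the first points of the rain. Almost surely, there is $\varrho>0$ with the following property. Any finite configuration in the plane, with both colors and no particle within distance $10$ of $Q$, can be continued by a finite sequence whose points in $\DD$ are exactly the $x_i\in\DD$, in the same order and with their original colors. This persists if these $x_i$ are moved by less than $\varrho$ and the other points by a small enough amount.
\end{lemma}

\begin{proof}
Take the center of $\DD$ as origin. Drop the seeds and then $x_1,\dots,x_N$, in order. Points of $\DD$ are dropped with no preparation. To drop a point $v\notin\DD$, use Lemma \ref{lem:script} to lead a sequence of small steps of its color to the circle $\{|y|=5\}$ from outside. Then continue inward along the half-line $\{sv:s\ge1\}$ down to $v$, with tiny detours around the particles already present.

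For $x\in\DD$ and $s>1$ we have $|sv-x|>|v-x|$. So each $x_i\in\DD$ finds its original parent as nearest neighbor, and gets its original color. The conditions involving these $x_i$ are finitely many strict inequalities, which do not depend on the configuration outside the circle.
\end{proof}

The steps outside the circle can be confined to any connected open set that contains the circle and a particle of each color.

\subsection{Narrow connections}

From now on we suppose that Theorem \ref{thm:local}(b) fails with positive probability. For an open square $\Delta$, write $\Delta_r$ for the concentric open square whose half-side is increased by $r$.

Let $A,A'$ be components of $\cO\cap U$ with a contact point. They have infinitely many, by Proposition \ref{prop:isolated}. At most two of these lie on $\partial Q$. Otherwise, joining three of them to a point of $A$ and to a point of $A'$ by Lemma \ref{lem:access}, and to a point outside $Q$, would embed $K_{3,3}$ in the plane.

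Pick a contact point $z\in(0,1)^2$ other than the seeds, and a small dyadic square $\Delta\ni z$. By Lemma \ref{lem:access}, the sets $A\cap\Delta$ and $A'\cap\Delta$ have components in contact at $z$. By Proposition \ref{prop:isolated}, the contact points of these components accumulate at $z$. Each of the two components has a rational point of $\cO\cap\partial\Delta$ in its closure.

By countability we can therefore fix a square $\Delta$, points $a,b\in\partial\Delta$, a number $\theta>0$, a seedless closed disc $\DD$ with $\Delta_{20\theta}\subset\DD\subset Q$, a time $t_0\ge T_0(100,\theta/10)$, and discs $u_1,\dots,u_N$, such that the following event $G$ has positive probability:
\begin{enumerate}[label=(G\arabic*)]
\item exactly $N$ points fall before $t_0$, the $i$-th one in $u_i$;
\item the rain is regular in $\DD\setminus\Delta_{-\theta}$ after $t_0$;
\item $D(a,10\theta)\cup D(b,10\theta)\subset\cO$;
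\item no path in $\cO\cap\Delta_{10\theta}$ joins $a$ to $b$;
\item infinitely many points of $\Delta_{-20\theta}$ lie in the closures of both the component of $a$ and that of $b$ in $\cO\cap\overline\Delta$.
\end{enumerate}
We take the $u_i$ of radius less than $\theta/10$, with disjoint closures avoiding $a$, $b$ and $\partial\DD$. We also take them so small that the colors of the $N$ points do not depend on their positions in these discs, and that one sequence from Lemma \ref{lem:copy} serves for all these positions.

For $0<\zeta<\theta$, let $E_\zeta$ be the event that (G1)--(G3) hold, that a path in $\cO\cap\overline\Delta$ joins $a$ to $b$, and that every path from $a$ to $b$ in $\cO\cap\Delta_{10\theta}$ has a point of clearance at most $\zeta$.

\begin{lemma}\label{lem:positive}
We have $\PP(E_\zeta)>0$ for every $\zeta\in(0,\theta)$.
\end{lemma}

\begin{proof}
Use the switches of Section \ref{sec:isolated}. By Lemma \ref{lem:scales}, there is a site $x$ of arbitrarily high level $k$ such that, with positive probability, $G$ holds, $x$ is good, and $x=x_k(z)$ for a point $z$ as in (G5). By \eqref{eq:sound} and (G4), it then carries a sound switch that is off. Turning it on multiplies probabilities by $c/(1-c)$, connects $a$ to $b$, and preserves (G1)--(G3).

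Colors change only inside the box of $x$, so by (G4) every path from $a$ to $b$ in $\cO\cap\Delta_{10\theta}$ enters this box. The box contains a blue particle fallen before the window, because the loop $\{\|y-x\|=5\eps_k\}$ originally met $\cB$. So the path has a point of clearance at most $30\eps_k\le\zeta$.
\end{proof}

\subsection{Splicing}

Consider a site whose box lies in the open square. Take it as origin, work in units of $\eps_k$, and write $\cA=\{1<\|y\|<10\}$. Let $T\ge T_0(100,1/10)$, and suppose that the rain $\omega$ is regular in $\cA$ after $T$. Then the colors in $\{3/2<\|y\|<19/2\}$ are determined by the rain in $\cA$ and by the coloring $\chi$ of the points present in $\cA$ at time $T$.

A \emph{gate} is a component $Y$ of $\cO\cap\{5<\|y\|<8\}$, of diameter at least $2$, whose closure contains a point of $\cO\cap\{\|y\|=5\}$. We fix such a point $p(Y)$. By Proposition \ref{prop:finite}, there are almost surely finitely many gates for each $\chi$. Call a triple $(\chi,Y,Y')$ \emph{admissible} if $Y\ne Y'$ are gates for $\chi$ and $\{\|y\|=3\}$ meets both $\cR$ and $\cB$.

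A \emph{design} consists of the following data, with rational parameters:
\begin{itemize}
\item a time interval $[T_1,T_2]$ with $T_1\ge T$;
\item a homothety $\varphi$, of ratio $s<1$, which maps the set of points of the plane within distance $10$ of $[0,1]^2$ into $\{5/2<\|y\|<4\}$;
\item a script in $\cA$ that includes the discs $\varphi(u_i)$ for $u_i\subset\DD$.
\end{itemize}
Given a second rain $\tilde\omega$ on $[0,1]^2$ satisfying (G1), we form a \emph{spliced rain} $\omega'$ as follows. Replace the points of $\omega$ in $\cA\times[T_1,T_2]$ by points following the script, using in the discs $\varphi(u_i)$ the images of the points of $\tilde\omega$. Then replace the rain in $\varphi(\DD)$ after $T_2$ by the image of that of $\tilde\omega$ in $\DD$ after $t_0$, under the volume-preserving map
\[
(x,t)\longmapsto\big(\varphi(x),\,T_2+s^{-2}(t-t_0)\big).
\]
Primes and tildes on $\cO$ and $\cB$ refer to $\omega'$ and $\tilde\omega$.

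\begin{lemma}\label{lem:splice}
Almost surely, for each admissible triple there is a design such that, for every $\zeta<\theta$, every $\tilde\omega\in E_\zeta$ and every way of following the script:
\begin{enumerate}[label=(S\arabic*)]
\item $\cB'$ and $\cB$ coincide on $\{\|y\|\ge5\}$;
\item $p(Y)$ and $p(Y')$ are joined by a path in $\cO'\cap\{\|y\|<6\}$;
\item a path in $\cO'$ with endpoints outside the box either has a point in the box with clearance at most $\zeta$, or can be turned into a path in $\cO$ by modifying it inside the box.
\end{enumerate}
\end{lemma}

The conditions imposed in the proof involve only the triple and the rain in $\cA$. When they are met, we say that the design \emph{fits} the triple.

\begin{proof}
The plan is to plant a copy of $\tilde\omega$, to link it to the two gates by red tubes, and to paint the surroundings blue. Write $p=p(Y)$ and $p'=p(Y')$. Choose $\eta<1/100$ so that $D(p,10\eta)$ and $D(p',10\eta)$ are disjoint and contained in $\cO$. Take $T_1\ge\max(T,T_0(100,\eta/10))$, and $T_2>T_1$ such that no point of $\omega$ falls in $\cA$ during $[T_1,T_2]$. At time $T_1$, there are particles of both colors within $\eta/10$ of $\{\|y\|=3\}$, and red particles within $\eta/10$ of $p$ and of $p'$.

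\step{The script}
Choose $\varphi$ so that no particle present at time $T_1$ lies within $10s$ of $\varphi([0,1]^2)$. Begin with the sequence of Lemma \ref{lem:copy}, confined to $\{5/2<\|y\|<4\}$. It reproduces in $\varphi(\DD)$ the colored particles of $\tilde\omega$ at time $t_0$. Put
\[
P=\{2<\|y\|<5-\eta\}\setminus\varphi(\overline{\Delta_\theta}).
\]
Enclose the particles now present in $P$ in disjoint small closed discs, called \emph{obstacles}. For the planted particles these are the closures of the $\varphi(u_i)$ that meet $P$. For the others they are as small as we wish.

Draw disjoint simple polygonal arcs $\gamma$ from $p$ to $\varphi(a)$ and $\gamma'$ from $p'$ to $\varphi(b)$, in $\{\|y\|>5/2\}\setminus\varphi(\Delta_{-\theta/4})$. Each should cross $\partial P$ exactly twice, avoid the obstacles and the possible positions of blue particles, and pass through a red particle of $\omega$ near its starting point. We also require that
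\[
\gamma\cap\{\|y\|\ge5-3\eta\}\subset D(p,5\eta),\qquad
\gamma\cap\varphi(\Delta_{4\theta})\subset\varphi(D(a,5\theta)),
\]
and similarly for $\gamma'$. Using Lemma \ref{lem:script} in $P$, drop a blue particle in each of the two components of $P\setminus(\gamma\cup\gamma')$, with auxiliary points off the arcs.

Now take $\lambda>0$ much smaller than $\eta$, $s\theta$, and all the gaps between the arcs, the obstacles and the blue particles. By Lemma \ref{lem:script}, fill the $\lambda$-neighborhoods of the arcs with an $\eta'$-dense set of red points. Then fill $P$, minus the obstacles and the $2\lambda$-neighborhoods of the arcs, with an $\eta'$-dense set of blue points.

It remains to choose $\eta'$. The spliced rain is $K$-regular after $T_2$ in $\cA\setminus\varphi(\Delta_{-\theta})$, for a constant $K$ that depends on $s$ and $T_2$ but not on $\tilde\omega$. Indeed, both pieces are regular, and an affine change of space and time only affects the constant. Counts in (R2) add up. For (R1), every disc contains a disc four times smaller that lies either inside or outside $\varphi(\DD)$. By Lemma \ref{lem:range}(iii), we can thus choose $\eta'$ so that:
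\begin{equation}\label{eq:seal}
\begin{array}{c}
\gamma\cup\gamma'\subset\cO',\text{ and $\cB'$ contains every point of $P$ at distance}\\
\text{more than $3\lambda$ from the arcs, the obstacles and $\partial P$.}
\end{array}
\end{equation}

\step{Comparison with $\omega$}
Let $Z=\{\|y\|\le2+\eta\}\cup\{\|y\|\ge5-2\eta\}$. Apply Lemma \ref{lem:compare} to $\omega$ and $\omega'$ at time $T_1$. A chain from a private particle to a particle within $\eta/2$ of $Z$ meets the set where $\|y\|\in[1.9,2.4]\cup[4.5,6]$. The common rain is regular around this set, so the chain has diameter at most $\eta/10$.

Hence a particle within $\eta/2$ of $Z$ that turns from blue to red is within $\eta/10$ of an added red particle. It then lies in $D(p,10\eta)\cup D(p',10\eta)$, where $\omega$ has no blue particle. So there is none, and
\begin{equation}\label{eq:outer}
\cO'\cap Z\subset\cO .
\end{equation}
Likewise, all new blue particles lie in $\{\|y\|<5-\eta/2\}$. This proves (S1).

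\step{Comparison with $\tilde\omega$}
Now compare $\tilde\omega$ with $\varphi^{-1}(\omega')$ at time $t_0$, the common particles being those of $\tilde\omega$ in $\DD$. By (G2), chains meeting $\overline{\Delta_{4\theta}}\setminus\Delta_{-\theta/2}$ have diameter at most $\theta/10$. A particle of $\Delta_{3\theta}$ turning from blue to red would thus lie in $D(a,10\theta)\cup D(b,10\theta)$, which (G3) forbids. No particle of $\Delta_{\theta/2}$ turns from red to blue, since the added blue particles lie outside $\Delta_\theta$. Therefore
\begin{equation}\label{eq:inner}
\varphi(\tilde\cB\cap\Delta_{3\theta})\subset\cB',\qquad\varphi(\tilde\cO\cap\overline\Delta)\subset\cO'.
\end{equation}
Together with $\gamma$ and $\gamma'$, the connection provided by $E_\zeta$ gives (S2).

\step{Proof of (S3)}
Let $M$ be the closure of the complement of $Z\cup\varphi(\Delta_{2\theta})$. It lies well inside $P$. By \eqref{eq:seal}, each obstacle within $3\lambda$ of $M$ is surrounded by a circle of $\cB'$. So a path as in (S3) can meet $M$ only in the closed $3\lambda$-neighborhoods $N$ and $N'$ of the two arcs, which are disjoint.

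Suppose first that the path has no subpath from $N$ to $N'$, or from $N'$ to $N$, inside $\varphi(\overline{\Delta_{2\theta}})$. Then each of its excursions away from $Z$ starts and ends in the same disc, either $D(p,10\eta)$ or $D(p',10\eta)$. Replacing the excursions by chords gives a path in $\cO$, by \eqref{eq:outer}.

Otherwise, by \eqref{eq:inner}, the preimage of such a subpath lies in $\tilde\cO$. It joins $D(a,6\theta)$ to $D(b,6\theta)$. Extend it by segments to $a$ and $b$, along which the clearance in $\tilde\omega$ exceeds $\theta$. As $\tilde\omega\in E_\zeta$, the preimage passes within $\zeta$ of a point of $\tilde\cB$. That point lies in $\Delta_{3\theta}$, so its image is in $\cB'$ by \eqref{eq:inner}.
\end{proof}

\subsection{Core of the proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(b)]
Enumerate the designs. Call a site \emph{receptive} if the rain is regular in its annulus after $T$ and every admissible triple is fitted by one of the first $J$ designs. Sites whose box meets $\partial Q$ play no role and are declared receptive. There are finitely many admissible triples, so we can choose $T$ and then $J$ such that Lemma \ref{lem:scales} applies. Let $c_0>0$ be the smallest probability of following one of the $J$ scripts. These constants do not depend on the level.

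Let $N_k$ be the number of receptive sites of the form $x_k(z)$ with $z$ as in (G5), and put $N_k=0$ outside $G$. Distinct points $z$ have distinct sites at all high levels. So Lemma \ref{lem:scales} gives $n^{-1}\sum_{k\le n}N_k\to\infty$ on $G$, and by Fatou's lemma
\begin{equation}\label{eq:many}
\limsup_{k\to\infty}\EE[N_k]=\infty .
\end{equation}

Fix a large $k$ and a site $x$ counted by $N_k$. Its box lies in $\Delta_{-15\theta}$, and $T\eps_k^{-2}>t_0$. Use again local units centered at $x$. There are paths in $\cO\cap\overline\Delta$ from $a$ and from $b$ to $\{\|y\|<1\}$. Hence $\{\|y\|=3\}$ meets $\cR$, and it meets $\cB$ by (G4). Stop each path at its first visit to $\{\|y\|=5\}$ and reroute it inside the gate it has just crossed. We get paths in $\cO\cap\overline\Delta\cap\{\|y\|\ge5\}$ from $a$ to $p(Y)$ and from $b$ to $p(Y')$, and $Y\ne Y'$ by (G4).

Return to the original units, and let $\zeta<\min(\theta,\eps_k)$. Let $\Pi_x$ be the event that $x$ is counted by $N_k$ and that these two paths can be chosen with clearance everywhere greater than $\zeta$. Let $E^x$ be the event that $E_\zeta$ holds and that:
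\begin{itemize}
\item some path from $a$ to $b$ in $\cO\cap\overline\Delta$ has clearance greater than $\zeta$ everywhere outside the box of $x$;
\item every path from $a$ to $b$ in $\cO\cap\Delta_{10\theta}$ has a point of clearance at most $\zeta$ inside the box of $x$.
\end{itemize}
If $x$ and $x'$ have disjoint boxes, then $E^x$ and $E^{x'}$ are disjoint. Therefore
\begin{equation}\label{eq:disjoint}
\sum_x\PP(E^x)\le21^2\,\PP(E_\zeta).
\end{equation}

One of the $J$ designs fits the actual triple on a part of $\Pi_x$ of probability at least $\PP(\Pi_x)/J$. Fix this design, and resample the rain independently in $\cA\times[T_1,T_2]$ and in $\varphi(\DD)\times(T_2,\infty)$. The result $\omega'$ has the law of the rain. With probability at least $c_0$, the new points follow the script. Given this, $\omega'$ is spliced from $\omega$ and an independent rain $\tilde\omega$ conditioned on (G1).

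Suppose that $\omega\in\Pi_x$, that the design fits, and that $\tilde\omega\in E_\zeta$. Then $\omega'\in E^x$. Indeed, (G1) and (G2) concern parts of the rain that are untouched, and (G3) is preserved by (S1). The first property in the definition of $E^x$ follows from (S1) and (S2), and the second from (S3) and (G4). Hence
\[
\PP(E^x)\ge\frac{c_0}{J}\,\PP(\Pi_x)\,\PP(E_\zeta).
\]
Insert this in \eqref{eq:disjoint} and divide by $\PP(E_\zeta)$, which is positive by Lemma \ref{lem:positive}. We obtain $\sum_x\PP(\Pi_x)\le21^2J/c_0$. Letting $\zeta\to0$ gives $\EE[N_k]\le21^2J/c_0$ for all large $k$, which contradicts \eqref{eq:many}.
\end{proof}

\section{Jordan curves}

We use a classical theorem of Moore \cite{Mo}, in the form given in \cite[Theorem VI.16.2]{Ne}: the boundary of a uniformly locally connected, simply connected domain of the sphere is a Jordan curve, a point, or empty. By compactness, a domain is uniformly locally connected as soon as it is locally connected at each of its boundary points $z$. This means that any two of its points close enough to $z$ can be joined in the domain by a path of small diameter.

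\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry of the colors, it suffices to consider red regions. Parts (i) and (ii) are Theorem \ref{thm:local} with $U=Q$.

For (iv), consider a double point $z$ and a small dyadic square $U\ni z$. The two blue arcs, together with $z$, lie in $\cB$. They separate the initial parts of the two red arcs in $U$. These initial parts thus lie in distinct components of $\cO\cap U$ that are in contact at $z$, against Theorem \ref{thm:local}(b).

For (iii), let $A$ be a red region and $A^\circ=A\cap(0,1)^2$. Let $z\in\overline A$, and let $U\ni z$ be a small dyadic square. By Lemma \ref{lem:access} and Theorem \ref{thm:local}(b), all points of $A$ close to $z$ lie in a single component of $A\cap U$. Removing $\partial Q$ does not disconnect a relatively open subset of $Q$. So $A^\circ$ is a uniformly locally connected domain.

Let $K$ be a component of the complement of $A^\circ$ in the sphere. The complement $\Omega$ of $K$ is a simply connected domain containing $A^\circ$. If $z\in\partial K$ and $y\in\Omega$, then the segment from $y$ to $z$ meets $A^\circ$ before it first meets $K$. Otherwise its initial part would connect $y$ to $K$ in the complement of $A^\circ$. It follows that $\partial K=K\cap\partial A^\circ$, and that $\Omega$ inherits the local connectedness of $A^\circ$ at $z$.

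By Moore's theorem, $\partial K$ is a Jordan curve or a point. It is a Jordan curve when $K$ contains $\infty$, because $\Omega$ is then bounded. Finally, the sets $\partial K$ are exactly the components of $\partial A^\circ$, since they are connected and every connected subset of $\partial A^\circ$ lies in a single $K$.
\end{proof}

\end{document}
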